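\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\title{The Complexity of Recognizing Tandem Duplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tandem duplication places a second copy of a stretch of DNA next to the first. Sequencing usually reveals only the copy numbers of regions and the connections between them. Penso-Dolfin and Greenman asked whether one can efficiently decide if a copy number vector arises from tandem duplications with unique breakpoints. Firstly, we show that this problem is NP-complete, even for single-peaked vectors written in unary. Secondly, we show that the vectors arising with copy numbers at most $K$ form a regular language. This gives an algorithm that runs in time $2^{2^{O(K)}}n$ for $n$ duplications, whether or not the connections are supplied. Thirdly, when the connections are supplied, we show that the problem is already NP-complete for $K=O(\log n)$ with at most three copies of each connection. For such data the double exponential in $K$ is therefore necessary under the Exponential Time Hypothesis.
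\end{abstract}

\section{Introduction}

A tandem duplication (TD) turns a word $UXV$ into $UXXV$. Such events are common in cancer genomes \cite{McBride}, and repeated TDs can raise the copy number of a gene considerably. For example, from the \emph{reference} $ABCDE$ we can duplicate $CD$ to get $ABCDCDE$, and then $BCDC$ to get $ABCDCBCDCDE$. An experiment will not normally return this word. It returns the \emph{copy number vector} (CNV) $[1,2,4,3,1]$, and perhaps the two \emph{somatic connections} $D\to C$ and $C\to B$ that are absent from the reference. The CNV and the connections together form the \emph{TD-Graph}. To test whether TDs explain such data, we need to know which CNVs and TD-Graphs can occur.

Histories of TDs with reusable breakpoints were counted in \cite{Gascuel}. Penso-Dolfin and Greenman \cite{PG} assumed instead that no breakpoint is used twice, which is natural at basepair resolution. They showed that $n$ TDs then have $\prod_{k=1}^n(4^k-(2k+1))$ histories, and their count was extended to other rearrangements in \cite{GPW}. They observed that this growth rules out exhaustive search beyond five or six events, and they left open whether CNVs of this process can be recognized efficiently.

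Results on neighbouring problems point in both directions. The recognition problem for breakage-fusion-bridge cycles has an efficient algorithm \cite{KB,ZKB}. With unique breakpoints and complete genomes as input, a most parsimonious history can be found in polynomial time \cite{Ma}. When breakpoints can be reused, the TD distance between two given words is NP-hard \cite{LZZ1}. Finding the fewest events that turn a given word into one with prescribed copy numbers is also NP-hard \cite{Qingge,LZZ2}, but those reductions start from words with repeated letters. For a reference of distinct letters, \cite{Qingge} treats copy numbers that are powers of two and otherwise gives a heuristic.

We settle the recognition problem, proceeding as follows. Firstly, we describe how a CNV changes when the earliest TD is removed, and use this to prove that recognition is strongly NP-complete (Theorem \ref{Hard}). It follows that minimizing the number of TDs is strongly NP-hard for a reference of distinct letters. Secondly, we encode a history as a sequence of small trees. This solves both problems in linear time when copy numbers are bounded (Theorem \ref{Bounded}), with a constant that is doubly exponential in the bound. Thirdly, we show that for TD-Graphs this dependence cannot be avoided (Theorem \ref{Log}). We end with some open questions.

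\section{Representation}

The reference is a word $G_0=0\,1\,2\cdots$ of distinct letters. \emph{Boundary} $i$ lies between letters $i-1$ and $i$, and $[a,b)$ denotes the factor $a\cdots(b-1)$. The $k$th TD turns $G_{k-1}=UX_kV$ into $G_k=UX_kX_kV$, where $X_k$ is non-empty. If $X_k$ starts with the letter $a_k$ and ends with the letter $b_k-1$, the boundaries $a_k$ and $b_k$ are its \emph{breakpoints}. The new adjacency $(b_k-1)\to a_k$ is \emph{connection} $k$.

A \emph{TD-Evolution} is a sequence of $n$ TDs whose $2n$ breakpoints are distinct boundaries, none at an end of the reference. Two letters separated by an unused boundary stay together in every copy, so we may merge or subdivide letters at such boundaries. Unless stated otherwise we take $G_0=0\,1\cdots 2n$.

Let $c_i$ be the number of copies of letter $i$ in $G_n$. Let $m_k$, the \emph{multiplicity} of $k$, be the number of copies of connection $k$. A TD destroys nothing, and apart from its own connection it adds just one more copy of the contents of $X_j$. So if $y$ is a letter, a reference adjacency or a connection, then
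\begin{equation}\label{Count}
\#\{\text{copies of $y$ in }G_n\}=1+\sum_{j=1}^n\#\{\text{copies of $y$ in }X_j\}.
\end{equation}
Counting the adjacencies that enter letter $i$ and leave letter $i-1$ gives
\[
c_0=1,\qquad c_i-c_{i-1}=\begin{cases}+m_k&\text{if }i=a_k,\\-m_k&\text{if }i=b_k.\end{cases}
\]
We call these differences \emph{jumps}, and their list the \emph{profile}. The \emph{heights} of a profile are the numbers $c_i$, that is, one plus the sums of its prefixes. A TD-Graph is then a profile in which each jump $+m$ is paired with a jump $-m$; we call $m$ the \emph{size} of the pair. The order of the TDs is not part of the data. A CNV or TD-Graph is \emph{realizable} if it arises from a TD-Evolution.

The count in \cite{PG} is obtained by adding a new \emph{first} TD to a history. The next lemma is the same idea applied to copy numbers. We write $\Sigma P$ for the sum of a list $P$.

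\begin{lemma}\label{Unfold}
Let $D$ be a paired profile. If the pair $(+h,-h)$ comes from the first TD, then $D$ has the form $P\,(+h)\,M\,(-h)\,Q$. For $D$ of this form, the TD-Evolutions that realize $D$ and start with this pair correspond bijectively to the following choices:

i) a splitting of $M$ into complementary subsequences $L$ and $R$ with $1+\Sigma P+\Sigma L=h$;

ii) a TD-Evolution realizing $D'=PLRQ$, with the inherited pairing.
\end{lemma}

We say that $D'$ is obtained by \emph{unfolding} the pair.

\begin{example}
The CNV $[1,2,4,3,1]$ has profile $(+1,+2,-1,-2)$. Unfolding the pair of size $2$, with $L$ empty, leaves $(+1,-1)$, which is a single TD. The CNV $[1,2,1,3,1]$ has profile $(+1,-1,+2,-2)$ and is not realizable. Its pair of size $2$ fails condition i), both before and after the other pair is unfolded.
\end{example}

\begin{proof}[Proof of Lemma \ref{Unfold}]
The first TD has breakpoints $a<b$ and gives $G_1=[0,b)\,[a,2n+1)$. Give the letters of $G_1$ distinct names, so that the later TDs form a TD-Evolution with reference $G_1$. A boundary strictly between $a$ and $b$ has two copies in $G_1$, and the later TDs use exactly one of them. Put its jump in $L$ or $R$ according to whether the left or right copy is used. The other later breakpoints have one copy each. The later multiplicities are unchanged, so the new profile is $PLRQ$. Connection $1$ is an unused boundary of $G_1$, so its multiplicity is the height there, which is $1+\Sigma P+\Sigma L$.

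Conversely, the splitting selects $2n-2$ boundaries of $G_1$. A TD-Evolution realizing $D'$ can be run on $G_1$ with these as its breakpoints. Preceding it by the first TD realizes $D$, and the two constructions are inverse.
\end{proof}

We record three properties of an unfolding.
\begin{itemize}
\item[(U1)] The size $h$ is a height of $D'$, reached after $PL$.
\item[(U2)] Only the jumps between the two members of the pair are rearranged.
\item[(U3)] A height of $D$ outside the pair is the height of $D'$ at the corresponding place. A height inside the pair is the sum of two heights of $D'$, both reached between $P$ and $Q$.
\end{itemize}

\begin{corollary}\label{InNP}
Realizability of CNVs and of TD-Graphs is in NP. The TD-Evolutions realizing a given CNV or TD-Graph can be counted with $2^{O(n\log n)}$ arithmetic operations.
\end{corollary}
\begin{proof}
A sequence of $n$ unfoldings is a certificate. For a CNV we may unfold any $+h$ with any $-h$ to its right. Every list that arises is an arrangement of a subset of the $2n$ jumps, so there are $O((2n)!)$ lists, each with at most $n^24^n$ unfoldings. We count recursively, evaluating each list once.
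\end{proof}

\section{Recognizing Copy Number Vectors}

Call a CNV \emph{single-peaked} if all its positive jumps precede all its negative jumps. The following result answers the question of \cite{PG}.

\begin{theorem}\label{Hard}
Deciding whether a CNV is realizable is NP-complete, even for single-peaked CNVs written in unary. The same holds for TD-Graphs.
\end{theorem}

\begin{proof}
We are given positive integers $x_1,\dots,x_r$ in unary with sum $S=qB$, where $q\ge2$, and asked whether they split into $q$ groups of sum $B$. This problem contains \textsc{3-Partition} and is NP-complete \cite{GJ}. Put
\[
H=2S+1,\qquad W=1+S+H,\qquad h_j=W+jB\quad(1\le j\le q-1),
\]
and let $D$ be the profile
\[
(+1)^S,\ +H,\ +h_1,\dots,+h_{q-1},\ +x_1,\dots,+x_r,\ -h_1,\dots,-h_{q-1},\ -H,\ -x_1,\dots,-x_r,\ (-1)^S .
\]
It is single-peaked, with length $O(S)$ and heights $O(qS)$. For the TD-Graph, pair jumps with the same name, and pair the $2S$ outer unit jumps in nested fashion. We show that a partition realizes this TD-Graph, and that a realization of $D$ with any pairing gives a partition.

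\medskip\noindent\textbf{From a partition to a TD-Evolution.}
Unfold $h_1,\dots,h_{q-1}$ in turn. At step $j$ take $L$ to be the jumps $+x_i$ of the $j$th group. Then $P$ consists of $(+1)^S$, $+H$ and the first $j-1$ groups, so $1+\Sigma P+\Sigma L=W+jB$ as required. Next unfold $H$ with $L=M$, which is allowed as $1+S+S=H$. What remains is $(+1)^S$, the jumps $+x_i$ in some order, the jumps $-x_i$, and $(-1)^S$.

Choose one of the numbers, $x$ say. Unfold the outermost unit pair, taking $L$ to be the next $x-1$ unit pairs together with $\pm x$. The list now starts with $(+1)^{x-1},+x,-x,(-1)^{x-1}$. We unfold the pair $x$, and then these unit pairs from the outside in. This leaves a list of the previous form with one number and $x$ unit pairs fewer, so we can repeat until it is empty.

\medskip\noindent\textbf{From a TD-Evolution to a partition.}
Let $D=D_0,D_1,\dots$ be the successive unfoldings. Call $H,h_1,\dots,h_{q-1}$ \emph{large}. These sizes are distinct and exceed all others, so the large jumps have only one possible pairing. The remaining pairs have total size $2S$.

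Consider the last large pair to be unfolded. By (U1) its size is at most one plus the total size of the pairs left after it, and so at most $2S+1=H$. This pair must therefore be $H$, and all the smaller pairs must still be present. Hence the first $q-1$ unfoldings remove $h_1,\dots,h_{q-1}$ in some order.

For $t\le q-1$, call the heights of $D_t$ between $+H$ and $-H$ \emph{inner}. By (U2), the list $D_{q-1}$ starts with $(+1)^S,+H$, then a permutation of the $+x_i$, then $-H$. Its inner heights are the numbers $W+\sigma$, where $\sigma$ runs over the prefix sums of this permutation. By (U3) and backward induction, each inner height of each $D_t$ is a sum of such numbers. By (U1), so is each $h_j$. Since $0<h_j<2W$, this sum has exactly one term. Thus $B,2B,\dots,(q-1)B$ are all prefix sums of the permutation, which gives the partition.
\end{proof}

The hardness survives breakpoint reuse, and also deletions $UXV\to UV$.

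\begin{corollary}\label{Reuse}
Given a vector $c$ in unary and an integer $t$, it is NP-hard to decide whether at most $t$ TDs, with no restriction on breakpoints, turn a reference of distinct letters into a word with copy numbers $c$. The same holds if the $t$ events may be TDs or deletions.
\end{corollary}
\begin{proof}
Take $c$ with profile $D$ as above, with $2n$ jumps, and let $t=n$. Suppose that at most $n$ events produce $c$. Attach a sentinel letter, untouched by the events, at each end. Each event creates at most one new adjacency. A positive jump at $i$ needs a new adjacency entering letter $i$, and a negative jump needs one leaving letter $i-1$. There are $n$ jumps of each sign, so there are exactly $n$ events and each boundary is a breakpoint exactly once. Without deletions we have a TD-Evolution, and Theorem \ref{Hard} applies.

With deletions, a first event that is a TD unfolds as before, although heights may now be zero. A first event that is a deletion can remove no later breakpoint. The profile then has the form $P\,(-h)(+h)\,Q$, with $h=1+\Sigma P$ and height zero inside the pair, and it unfolds to $PQ$. Properties (U1)--(U3) still hold if an empty sum is allowed in (U3). The second half of the proof above uses nothing else, so it again gives a partition.
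\end{proof}

\section{Bounded Copy Numbers}

The instances above have large copy numbers. This section shows that some growth in copy number is needed for hardness.

\begin{theorem}\label{Bounded}
For each $K$, the realizable CNVs with entries at most $K$ form a regular language. Whether a CNV or TD-Graph with $2n$ jumps and copy numbers at most $K$ is realizable can be decided in time $2^{O(K^23^K)}n$.
\end{theorem}

We shall scan the reference from left to right. Connections can point in either direction, so a small copy number does not obviously limit how many of them pass over a point. We begin with such a limit.

\subsection{Crossing a Boundary}

\begin{lemma}\label{Cross}
Fix a boundary of the reference. If a sequence of TDs gives a word in which no letter occurs more than $K$ times, then fewer than $2\cdot3^{K-1}$ adjacencies of this word join letters from opposite sides of the boundary.
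\end{lemma}
\begin{proof}
We keep the current word cut into \emph{pieces}, starting with the two sides of the boundary. A TD that lies inside one piece enlarges that piece. Otherwise the duplicated factor is $sYp$, where $s$ is a non-empty suffix of a piece, $Y$ is a sequence of whole pieces, and $p$ is a non-empty prefix of a piece $F$. The TD then amounts to inserting $psY$ just before $F$. We declare the inserted $p$, $s$ and pieces of $Y$ to be new pieces, each a \emph{child} of the piece it was copied from. Every piece takes its letters from one side of the boundary, so it suffices to bound the number of pieces by $2\cdot 3^{K-1}$.

Each child starts as a prefix or a suffix of its parent; count a whole copy as a prefix. A TD inside a piece preserves its set of letters, the order of their first occurrences and the order of their last occurrences. The letter sets of the prefix children of a piece therefore form a chain under inclusion, as do those of its suffix children.

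We claim that if no letter lies in more than $\kappa$ members of the family formed by a piece and its descendants, then the family has at most $3^{\kappa-1}$ members. List the prefix children by decreasing letter set. Every letter of the $i$th also lies in the parent and in the first $i-1$ children. Hence $i\le\kappa-1$, and the family of the $i$th child satisfies the hypothesis with $\kappa-i$. The same applies to suffix children. By induction the family has at most $1+2\sum_{i=1}^{\kappa-1}3^{\kappa-i-1}=3^{\kappa-1}$ members. Now take $\kappa=K$ for the two initial pieces.
\end{proof}

\subsection{Tree Walks}

In this section a \emph{tree} is a rooted plane binary tree whose internal nodes have labels that increase strictly away from the root. We write $\bullet$ for a leaf, $|T|$ for the number of leaves, and $(T,T')_k$ for the tree with root label $k$ and subtrees $T$ and $T'$. \emph{Grafting $J$ at $k$} replaces a subtree $T$ by $(T,J)_k$. \emph{Pruning $J$ at $k$} replaces a subtree $(J,T)_k$ by $T$.

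\begin{definition}
A \emph{tree walk} is a sequence of trees $\bullet=T_0,T_1,\dots,T_{2n}=\bullet$ with the following property. There are trees $J_1,\dots,J_n$ such that the $2n$ steps are, in some order, one graft of $J_k$ at $k$ and one prune of $J_k$ at $k$ for each $k=1,\dots,n$. Its TD-Graph has copy numbers $|T_i|$ and pairs the two steps at each $k$.
\end{definition}

\begin{lemma}\label{Walk}
A TD-Graph is realizable if and only if it is the TD-Graph of a tree walk. Given a TD-Evolution, the walk can be chosen so that label $j$ occurs in $T_i$ exactly when $X_j$ contains letter $i$.
\end{lemma}

\begin{example}
Let $J=(\bullet,\bullet)_2$. The history in the Introduction gives the walk $\bullet,\ J,\ (J,J)_1,\ (J,\bullet)_1,\ \bullet$, with $J_1=J$ and $J_2=\bullet$. Each tree records how the copies of one letter arose.
\end{example}

\begin{proof}[Proof of Lemma \ref{Walk}]
Both directions are by induction on $n$, the case $n=0$ being trivial.

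Take a TD-Evolution with $G_1=[0,b)\,[a,2n+1)$. The later TDs give a walk with labels $2,\dots,n$. It assigns trees $L_0,\dots,L_{b-1},R_a,\dots,R_{2n}$ to the letters of $G_1$, with equal trees on the two sides of an unused boundary. In particular $L_{a-1}=L_a$, $L_{b-1}=R_a$ and $R_{b-1}=R_b$. Put $J_1=R_a$ and
\[
T_i=L_i\ \ (i<a),\qquad T_i=(L_i,R_i)_1\ \ (a\le i<b),\qquad T_i=R_i\ \ (i\ge b).
\]
Step $a$ grafts $J_1$ at $1$ and step $b$ prunes it. At each step between them exactly one of the two subtrees changes. This is a tree walk with the required TD-Graph, and the statement about labels is inherited.

Conversely, take a tree walk. Label $1$ can occur only at a root and occurs in no $J_k$, so only its own two steps create or remove it. It is therefore grafted at some step $a$ and pruned at a step $b>a$, and $T_i=(L_i,R_i)_1$ for $a\le i<b$. Each step in between acts on one of the two subtrees. Also $L_a=T_{a-1}$, $L_{b-1}=J_1=R_a$ and $R_{b-1}=T_b$. Omitting repetitions from
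\[
T_0,\dots,T_{a-1},\ L_a,\dots,L_{b-1},\ R_a,\dots,R_{b-1},\ T_b,\dots,T_{2n}
\]
gives a tree walk with labels $2,\dots,n$. Its profile is an unfolding of the original profile, with $h=|J_1|$. Now apply induction and Lemma \ref{Unfold}.
\end{proof}

Call a label \emph{alive} at $i$ if it occurs in some $T_{i'}$ with $i'\le i$ and in some $T_{i''}$ with $i''\ge i$.

\begin{corollary}\label{Alive}
In the walk of a TD-Evolution with copy numbers at most $K$, at most $3^K$ labels are alive at any position.
\end{corollary}
\begin{proof}
The tree $T_i$ has fewer than $K$ labels. If any other label $j$ is alive at $i$, then $X_j$ contains letters on both sides of $i$, and so an adjacency that crosses boundary $i+1$. By (\ref{Count}) and Lemma \ref{Cross} there are fewer than $2\cdot3^{K-1}$ such $j$. Finally, $K\le3^{K-1}$.
\end{proof}

\subsection{The Automaton}

\begin{proof}[Proof of Theorem \ref{Bounded}]
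We build a nondeterministic automaton that guesses a tree walk while reading $c_0,c_1,\dots$. A state consists of the following, up to order-preserving renaming of labels:
\begin{itemize}
\item a totally ordered set of at most $3^K$ labels, each marked \emph{unused}, \emph{open} or \emph{closed} according to whether none, one or both of its steps have been made;
\item a current tree on these labels, with at most $K$ leaves;
\item for each open label $k$, the tree $J_k$ and whether it was grafted or pruned.
\end{itemize}
After reading $c_0=1$ the automaton has tree $\bullet$ and no labels. This is also its only accepting state. On reading $c_i$ it inserts at most $K$ unused labels anywhere in the order, and makes one step that leads to a tree with $c_i$ leaves. The step is either a graft or prune at an unused label, or the missing step of an open label with its recorded tree. The automaton may then forget any closed labels that occur in neither the current tree nor a recorded tree.

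Suppose the CNV is realizable, and take the walk of Corollary \ref{Alive}. Each step at $k$ has $k$ and all labels of $J_k$ in one of its two trees. So while $k$ is open, $k$ and the labels of $J_k$ are alive, and after its last occurrence $k$ is closed. Keeping exactly the alive labels gives an accepting run.

Conversely, take an accepting run and give each inserted label its own name. Insert each label into a total order of all previous labels, consistently with its place among those currently held. All trees of the run are increasing for the final order. Every label is eventually closed, so it is grafted once and pruned once with the same tree. We have a tree walk, and Lemma \ref{Walk} applies.

There are $2^{O(K^2)}$ trees with at most $K$ leaves on $3^K$ labels, and so $2^{O(K^23^K)}$ states. The transitions can be listed within a bound of the same form, and we test acceptance by updating the set of reachable states.

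For a TD-Graph, the state also lists the open labels in the order in which they were opened. At each jump the input specifies whether a pair opens and, if not, which open pair closes. We reject if more than $3^K$ pairs are open at once. This multiplies the number of states by at most $(3^K)!$, which is within the bound.
\end{proof}

The same automaton solves the TD problem of Corollary \ref{Reuse}.

\begin{corollary}
Given $c\in\{1,\dots,K\}^N$, the least number of TDs, with no restriction on breakpoints, that turn $1\,2\cdots N$ into a word with copy numbers $c$ can be found in time $2^{O(K^23^K)}N$.
\end{corollary}
\begin{proof}
Say that a vector \emph{covers} $c$ if $c_1,\dots,c_N$ can be read from it at weakly increasing positions. We claim that the answer is the least $t$ such that some realizable CNV with $2t$ jumps and entries at most $K$ covers $c$. Given such a CNV, replace each of its letters by the possibly empty word of letters read there. Each TD becomes a TD or does nothing, and we obtain $c$.

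Conversely, suppose that $t$ TDs give $c$. Split each letter $i$ into $i_{-t}\cdots i_0\cdots i_t$. If the $k$th TD runs from a copy of $i$ to a copy of $i'$, let it run instead from $i_{-(t-k)}$ to $i'_{t-k}$ in those copies. By induction, after $k$ TDs each copy of $i$ is represented by a factor of $i_{-t}\cdots i_t$ containing $i_{-(t-k)}\cdots i_{t-k}$, so this is possible. The new breakpoints are distinct and interior. The letter $i_0$ has $c_i$ copies and no $i_s$ has more. This proves the claim.

The least $t$ is found by a shortest path computation on pairs formed by a state and the number of entries of $c$ read so far. A transition costs one. Reading the next entry is free when it equals the size of the current tree.
\end{proof}

\section{TD-Graphs With Small Copy Numbers}

We now show that the double exponential in Theorem \ref{Bounded} belongs to the problem.

\begin{theorem}\label{Log}
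Deciding whether a TD-Graph with $n$ connections is realizable is NP-complete, even when every multiplicity is at most $3$ and every copy number is $O(\log n)$.
\end{theorem}

\begin{corollary}
Unless the Exponential Time Hypothesis \cite{IPZ} fails, realizability of TD-Graphs with copy numbers at most $K$ cannot be decided in time $2^{2^{o(K)}}n^{O(1)}$.
\end{corollary}
\begin{proof}
With Theorem \ref{Log}, such an algorithm would decide 3-SAT instances of size $N$ in time $2^{N^{o(1)}}$.
\end{proof}

By (\ref{Count}), connection $k$ occurs exactly $m_k-1$ times inside the factors $X_j$. It is thus a limited resource, for which we will make the TDs compete. A binary tree of connections will bring many distant sites into contact while adding only its depth to the copy number.

\subsection{Layered Networks}

A \emph{layered network} has \emph{sites} arranged from left to right in a sequence of rows. Each site has \emph{capacity} $1$ or $2$ and meets at most three edges. Each edge joins an \emph{upper} site in some row to a \emph{lower} site in the next row. The edges between two consecutive rows form a \emph{band}. They are listed so that, from one edge to the next, both sites move weakly to the right and at least one moves strictly.

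Each edge has two \emph{states}. In each state it makes, at each of its two sites, either no request, a \emph{short} request or a \emph{long} request. A choice of states is \emph{feasible} if each site receives at most as many requests as its capacity, and at most one long request. This is similar in spirit to the constraint graphs of \cite{HD}.

\begin{lemma}\label{Network}
Deciding whether a layered network has a feasible choice of states is NP-hard, even if all bands have $2^{d-1}$ edges for a common even $d\ge2$.
\end{lemma}
\begin{proof}
Satisfiability is NP-complete for formulas with a planar incidence graph in which each clause has two or three literals, and each variable has one literal occurring once and the other twice \cite{Lich,Dahl}. Find a planar straight-line drawing of this graph in polynomial time \cite{FPP}, and shear it so that no two vertices are level. The horizontal lines through the vertices are the rows. The sites are the vertices and the points where edges meet these lines. Planarity gives the order of each band. Call the two states true and false.

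A clause with $\ell$ literals has capacity $\ell-1$, and each of its edges makes a short request when false. So some edge must be true.

A subdivision point has capacity $1$. The edge on the variable side makes a short request when false, and the edge on the clause side does so when true. So if the second is true, the first must be true.

A variable has capacity $2$. Let $e_1$ be the edge of the literal occurring once, and $e_2,e_3$ the others. When true, $e_1$ makes a long request and $e_2$ a short one. The edge $e_3$ makes a long request when true and a short one when false. These requests are acceptable exactly when $e_1$ is not true together with $e_2$ or $e_3$.

A feasible choice thus exists if and only if the formula is satisfiable. Finally, pad each band on the right with edges that join new sites and make no requests.
\end{proof}

\subsection{Constructing the TD-Graph}

Write the rows one after another along the reference, with each site occupying its own interval. Within a site we place breakpoints at \emph{offsets} from $-8$ to $8$, breaking ties arbitrarily except as stated below. We specify each pair $k$ by $a_k$, $b_k$ and $m_k$.

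\begin{itemize}
\item \textbf{Loops} ($m=3$). Each site has a \emph{long loop} with $(a,b)$ at offsets $(-4,4)$. A site of capacity $2$ also has a \emph{short loop} at $(-2,2)$.
\item \textbf{Absorbers} ($m=1$). Each site has two, at $(-6,6)$ and $(-7,7)$.
\item \textbf{Wires} ($m=2$). Each edge has one wire for each state. Its $b$ is in the upper site, at offset $1$, $-1$ or $-3$ according to whether the state makes no request, a short request or a long request there. Its $a$ is in the lower site, at offset $-1$, $1$ or $3$ in the same three cases.
\item \textbf{Demands} ($m=1$). Each edge has two, with $a$ in the upper site and $b$ in the lower site. The \emph{probe} has both at offset $0$. The \emph{filler} has $a$ at $-5$ and $b$ at $5$.
\item \textbf{Scaffold}. For each band take a complete binary tree of depth $d$. Its leaves correspond, from left to right, to the $2^d$ wires, listed in the order of their edges. Each node $I$ gives a pair, with $m=2$ for a leaf and $m=3$ otherwise. At even depth, $a_I$ is at offset $-8$ in the upper site of the first wire below $I$, and $b_I$ is at offset $8$ in the lower site of the last. At odd depth, exchange upper and lower. Among scaffold breakpoints of one band in the same site, put the $a$'s in preorder and the $b$'s in postorder.
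\end{itemize}

Within a row, all scaffold $a$'s of a band are then in preorder, and all its $b$'s in postorder. The wires, demands and scaffold are the \emph{pairs of the band}. We split the letter between two consecutive rows in two, so that every letter belongs to a row. The unused boundary so created is the \emph{seam} of the band.

The copy numbers are $c_x=1+\sum_km_k\chi_k(x)$, where $\chi_k(x)=\mathbf 1_{x\ge a_k}-\mathbf 1_{x\ge b_k}$.

\begin{lemma}\label{Height}
All copy numbers are positive and $O(d)$. The copy number at each seam is $2$.
\end{lemma}
\begin{proof}
Give each pair $j$ of a band, other than the root, a \emph{nominal parent} $k$. For a scaffold node this is its parent in the tree, and for a wire it is its leaf. The two demands of an edge take one of its wires each. Every $k$ then has $m_k-1$ nominal children. The band therefore contributes $\chi_{\rm root}$ to $c_x$, together with one term
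\[
\chi_j(x)+\chi_k(x)=(\mathbf 1_{x\ge a_j}-\mathbf 1_{x\ge b_k})+(\mathbf 1_{x\ge a_k}-\mathbf 1_{x\ge b_j})
\]
for each such $j$.

Each bracket is supported inside one row, within the range of sites met by the wires of $k$ (by $k$ itself if it is a wire). At a seam only the root of that band contributes, which gives $2$. A site meets at most six wires, so each $x$ lies in $O(1)$ of these ranges for each depth. Loops and absorbers add at most $8$, so $c_x=O(d)$. A bracket is negative only if $j$ is a probe, and it is then cancelled by the term of the leaf belonging to its nominal parent.
\end{proof}

The construction has polynomial size and $n\ge2^d$, so its copy numbers are $O(\log n)$.

A \emph{run} of a word is a maximal factor lying in one row, and a \emph{crossing} is an adjacency between two runs. Suppose that $X_j=s_jp_j$ consists of a suffix of a run $E$ and a prefix of the next run $F$. We say that $j$ \emph{covers} the crossing between them. Its effect is
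\begin{equation}\label{Step}
E\mid F\ \longrightarrow\ E\mid p_j\,\Vert\, s_j\mid F,
\end{equation}
where each bar is a copy of the covered crossing and $\Vert$ is connection $j$.

\subsection{From States to a TD-Evolution}

\begin{lemma}\label{Complete}
If the network has a feasible choice of states, the TD-Graph is realizable.
\end{lemma}
\begin{proof}
We first perform the scaffold of each band from the top down. The root covers the seam. Its run $s$ extends to the end of the upper row, and its run $p$ starts at the beginning of the lower row. For a node $J$ with parent $I$ we arrange that
\[
s_J=[a_J,b_I),\qquad p_J=[a_I,b_J).
\]
Suppose we have $p_I\Vert s_I$, and let $J_1,J_2$ be the children of $I$ in order. By the preorder and postorder rules, both $s_{J_i}$ are suffixes of $p_I$, both $p_{J_i}$ are prefixes of $s_I$, and $s_{J_2}$ is a suffix of $s_{J_1}$. Let $J_1$ cover connection $I$, giving $p_I\mid p_{J_1}\Vert s_{J_1}\mid s_I$. Then let $J_2$ cover the copy $s_{J_1}\mid s_I$. Both children now have their own runs beside them, and we continue.

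Each leaf $I$ ends up as $p_I\Vert s_I$. The run $p_I$ contains offsets $-7$ to $7$ of the lower site of its wire, and $s_I$ contains the same offsets of the upper site.

By feasibility we can assign distinct loops to the requests at each site, with a long request receiving the long loop. For each edge, match the wire of the chosen state with the probe and the other wire with the filler. For each wire $w$, with leaf $I$ and demand $j$, do the following.

i) If $j$ is the probe, perform the loops assigned to the requests of $w$, inside $s_I$ for the upper site and inside $p_I$ for the lower site.

ii) Let $w$ cover connection $I$, choosing $X_w$ to include these loop connections.

iii) Let $j$ cover connection $w$, choosing $X_j$ to include them again.

Where there is no loop, the offsets give $a_j<b_w$ in the upper site and $a_w<b_j$ in the lower site, so the required factors exist. Where there is a loop, both of these breakpoints lie inside it. We then take the $a$ in the copy before the loop connection and the $b$ in the copy after it. Each assigned loop now has multiplicity $3$.

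The original rows are still present as runs. In each of their sites, perform any unassigned loops, the short one inside a single copy of the long one if both are unassigned. Then perform the outer absorber, and the inner absorber inside one of its two copies. Both absorbers are chosen to include these loop connections, which thus also reach multiplicity $3$. Every breakpoint has been used once, and by (\ref{Count}) all multiplicities are as prescribed.
\end{proof}

\subsection{From a TD-Evolution to States}

Fix any TD-Evolution that realizes the TD-Graph.

\begin{lemma}\label{Once}
Each pair of a band covers a crossing of that band, and $X_j$ contains no crossing when $j$ is a loop or absorber. If $j$ covers a copy of connection $k$, then every letter of $s_j$ occurs in $p_k$ and every letter of $p_j$ occurs in $s_k$.
\end{lemma}
\begin{proof}
The crossings of a band are its seam and its connections. By (\ref{Count}) and Lemma \ref{Height}, they occur $1+\sum_k(m_k-1)$ times in total inside the $X_j$, where $k$ runs over the band. Counting nominal children shows that this is the number of pairs of the band. Each of these pairs needs at least one such crossing, since $X_j$ starts in one of the two rows and ends in the other. So each has exactly one, and no other TD has any.

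When connection $k$ is created, the runs before and after it are $p_k$ and $s_k$. A TD inside a run preserves its set of letters. In (\ref{Step}), each run beside a copy of the covered crossing has its letters in the corresponding old run. So at all times, the runs before and after any copy of $k$ have their letters in $p_k$ and $s_k$ respectively.
\end{proof}

Absorbers have multiplicity $1$ and so occur in no $X_j$. Within $s_j$ or $p_j$, the only way to move to an earlier letter is therefore by a loop connection. Calling $[a_r,b_r)$ the \emph{span} of a loop $r$, we obtain the following.
\begin{itemize}
\item[($*$)] Suppose that $s_j$ or $p_j$ contains a letter $u$ and later a letter $v<u$. Then any two consecutive letters from $v$ to $u$ lie in the span of a loop whose connection it contains. In particular $u$ and $v$ lie in such spans, and in the same site.
\end{itemize}

\begin{lemma}\label{Own}
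The two demands of each edge cover the two wires of that edge.
\end{lemma}
\begin{proof}
Fix a band. Give level $0$ to the pair that covers the seam, and level $i+1$ to a pair that covers a connection of level $i$. One pair covers the seam and at most two cover each connection, so at most $2^i$ pairs have level $i$. The level of $j$ is even exactly when $a_j$ is in the upper row. For a scaffold node, level and depth thus have the same parity.

We claim that the level of a scaffold node $j$ is at most its depth. This follows from parity if the level is $0$ or $1$. Otherwise let $j$ cover $k$ and let $k$ cover $g$. By Lemma \ref{Once} the letter $a_j$ occurs in $p_k$, which starts with $a_g$. The letter $b_j-1$ occurs in $s_k$, which ends with $b_g-1$. Neither $a_j$ nor $b_j-1$ lies in the span of a loop, so ($*$) gives
\[
a_g<a_j\qquad\text{and}\qquad b_g>b_j .
\]

Suppose $g$ were a wire or demand, of an edge $e$. The first inequality would put the site of $e$ strictly to the left of the site containing $a_j$. So $e$ would precede the edges below $j$, giving $b_g<b_j$, a contradiction. Hence $g$ is a scaffold node. It comes before $j$ in preorder and after $j$ in postorder, so it is a proper ancestor of $j$. Its depth has the same parity as that of $j$, and so is smaller by at least $2$. The claim follows by induction on depth.

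The $2^{d+1}-1$ scaffold nodes therefore fill levels $0$ to $d$. A demand has even level and $d$ is even, so its level is at least $d+2$. It covers a connection of odd level above $d$, which must be a wire. Each wire is covered exactly once, so covering is a bijection from demands to wires.

Suppose a demand of $e$ covers a wire of $e'$. By ($*$), the upper site of $e$ is weakly to the left of that of $e'$, and the lower site of $e'$ is weakly to the left of that of $e$. Now cut the list of edges between any two consecutive edges. If their upper sites differ, no demand after the cut covers a wire before it. If their lower sites differ, no demand before the cut covers a wire after it. At least one of these holds. By counting, the demands before the cut cover exactly the wires before it. As this holds for every cut, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Log}]
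In view of Corollary \ref{InNP} and Lemmas \ref{Network}, \ref{Height} and \ref{Complete}, it remains to extract a feasible choice from our TD-Evolution. Give each edge the state of the wire $w$ covered by its probe $j$, as Lemma \ref{Own} permits.

Suppose this state makes a request at the upper site, so that $b_w<a_j$. The run $s_j$ goes from the letter $a_j$ to the letter $b_w-1$. By Lemma \ref{Once}, $p_w$ also contains $a_j$, and it ends with $b_w-1$. By ($*$), both $X_j$ and $X_w$ contain the connection of a loop whose span includes $b_w-1$. This is a loop of the site, and it is the long loop if the request is long.

A request at the lower site is similar. Here $b_j<a_w$, and both $p_j$ and $s_w$ start with the letter $a_w$ and later contain $b_j-1$. Both contain the connection of a loop whose span includes $a_w$, and again this is the long loop if the request is long.

So each request accounts for two occurrences of loop connections of its site inside the factors $X_i$, and different requests at a site involve different TDs. By (\ref{Count}) each loop connection has exactly two such occurrences. A site therefore receives no more requests than it has loops, and at most one long request. The choice is feasible.
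\end{proof}

\section{Conclusions}

Unless $\mathrm P=\mathrm{NP}$, there is no efficient test of whether a copy number vector arises from tandem duplications with unique breakpoints, and knowing the somatic connections does not supply one. The maximum copy number $K$ controls the difficulty. For each fixed $K$ the problem is solvable in linear time, and for TD-Graphs the cost in $K$ is $2^{2^{\Theta(K)}}$ under the Exponential Time Hypothesis. For data with few breakpoints, Corollary \ref{InNP} counts all consistent histories with $2^{O(n\log n)}$ operations, where a search through all histories would examine $2^{\Theta(n^2)}$.

Some questions remain. The proof of Theorem \ref{Log} relies on the given pairing, and we have not proved the corresponding lower bound for CNVs alone. Theorem \ref{Hard} needs copy numbers polynomial in $n$, so a faster dependence on $K$ is still possible there. We also do not know the complexity for TD-Graphs with multiplicities at most $2$, or whether a $2^{O(n)}$ algorithm exists in general.

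\end{document}
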